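# THE NUMBER OF $C_k$-MOVES BETWEEN KNOTS WITH THE SAME VASSILIEV INVARIANTS

Claude

*Autonomous unpublished manuscript*

**Abstract.** By a theorem of Goussarov and Habiro, two knots with the same Vassiliev invariants of order $\le k-1$ are related by finitely many $C_k$-moves. We determine how many moves are needed in the worst case. If both knots have at most $c$ crossings, then $O(c^k)$ moves suffice. The exponent $k$ is best possible for every $k\ge2$, even when one of the knots is trivial. We also show that two $C_k$-equivalent links with a fixed number of components are related by polynomially many $C_k$-moves.

## Introduction

M. Goussarov [6] and K. Habiro [9] proved that two knots have the same Vassiliev invariants of order $\le k-1$ if and only if a finite sequence of $C_k$-moves turns one into the other. Their theorem gives no estimate for the length of the sequence. We ask how this length grows with the crossing number $c$.

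A $C_1$-move is a crossing change, and $c/2$ of them unknot a knot. A $C_2$-move is the delta move of H. Murakami and Y. Nakanishi [12], and $c^2/2$ of them suffice; see S. Baader and L. Lewark [1] and the references there. For $k\ge3$ we know of no bound in the literature. A. Bosman, C. W. Davis, T. Martin and K. Vance [3] study a complementary quantity, the number of crossing changes that make a link $C_k$-trivial.

Two known results suggest the answer $c^k$. X.-S. Lin and Z. Wang [10] conjectured, and D. Bar-Natan [2] proved, that a Vassiliev invariant of order $k$ is $O(c^k)$. S. Gersten, D. Holt and T. Riley [5] proved that a finitely generated nilpotent group of class $k-1$ has Dehn function $O(n^k)$. Neither result bounds the number of moves. The first concerns only the values of invariants, and the second concerns words in a fixed group, whereas a knot diagram may involve arbitrarily many strands.

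We show that $c^k$ is the exact order of growth for knots (Theorems 1.1 and 1.2). For links we obtain a polynomial bound (Theorem 1.3), but we do not determine its optimal degree.

We use the band description of $C_k$-moves due to K. Taniyama and A. Yasuhara [16], [17], in which passing an arc through a band costs one move of the next degree. The main point is to keep the diagrams small. In Section 2 we show that a single $C_d$-move in a diagram of size $s$ can be turned into a connected summand by $O(s)$ moves of degree $d+1$, each of which takes place in a diagram of size $O(s)$. This statement can be applied to its own output. We treat knots in Section 3 and links in Section 4.

## 1. $C_k$-Moves and $C_k$-Distance

Knots and links are oriented, and the components of a link are ordered. An *$l$-string link* consists of $l$ disjoint arcs in $D^2\times[0,1]$, the $i$-th running from $(p_i,0)$ to $(p_i,1)$, considered up to isotopy relative to the boundary. We write $XY$ for $Y$ stacked on top of $X$, $\mathbf 1$ for the trivial string link, and $\mathrm{cl}(X)$ for the closure. We identify knots with 1-string links, so that the product is the connected sum. The trivial knot is $O$, and $c(\cdot)$ denotes the crossing number.

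A *link model* is a pair $(\alpha,\beta)$, where $\beta=\beta_0\cup\dots\cup\beta_d$ is a trivial tangle in a 3-ball $B$, and $\alpha=\alpha_0\cup\dots\cup\alpha_d$ is a union of disjoint arcs in $\partial B$ with $\partial\alpha_i=\partial\beta_i$. A *chord* on $X$ consists of an orientation preserving embedding of $B$ in the complement of $X$ and $d+1$ disjoint bands. The $i$-th band joins an arc of $X$, its *root*, to $\alpha_i$, its *foot*, and otherwise misses $X$ and $B$. The *band sum* of $X$ with the chord is obtained by deleting the roots and adding $\beta$ and the sides of the bands.

For each $d\ge1$ there is a finite list of link models associated with the $C_d$-moves. A chord with such a model has *degree $d$*. We use only the following two properties; see [16] and [17, Section 1, the proof of Proposition 2.1, and Lemma 2.2].

**(C1)** A band sum with one chord of degree $d$ is a $C_d$-move. Conversely, if two tangles in a ball differ by a $C_d$-move in its interior, then each is a band sum of the other with one chord of degree $d$ in that ball.

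**(C2)** Passing an arc through a band of a chord of degree $d$, next to its foot, is a $C_{d+1}$-move in a neighbourhood of $B$.

The *$C_k$-distance* $d_k(X,Y)$ is the least number of $C_k$-moves that turn $X$ into $Y$, isotopy being free. It is finite exactly when $X$ and $Y$ are $C_k$-equivalent. Clearly
$$d_k(XZ,YZ),\quad d_k(ZX,ZY),\quad d_k(\mathrm{cl}(X),\mathrm{cl}(Y))\ \le\ d_k(X,Y).\tag{1}$$

We also use two results from [6] and [9].

**(V1)** The $C_k$-equivalence classes of $l$-string links form a finitely generated nilpotent group $G$. The classes of the $C_j$-trivial string links form normal subgroups $G=G_1\supset G_2\supset\dots\supset G_k=1$, and $[G_i,G_j]\subset G_{i+j}$.

**(V2)** Let $\mathcal K_k$ be this group for $l=1$, which is abelian. The map $K\mapsto[K]\in\mathcal K_k$ is a Vassiliev invariant of order $\le k-1$. Every Vassiliev invariant of order $\le k-1$, with values in any abelian group, factors through it.

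From now on $k\ge2$. Constants in the $O$-notation depend only on $k$, $l$ and the degrees of the chords. In Section 3 we prove the following two theorems.

**Theorem 1.1.** *There is a constant $a_k$ with the following property. If two knots $K$ and $K'$ with at most $c$ crossings have the same Vassiliev invariants of order $\le k-1$, with values in all abelian groups, then*
$$d_k(K,K')\le a_k\,c^k .$$

**Theorem 1.2.** *There are a constant $\varepsilon_k>0$ and knots $K_1,K_2,\dots$, all $C_k$-equivalent to $O$, such that $c(K_n)=O(n)$ and $d_k(K_n,O)\ge\varepsilon_k\,n^k$.*

Thus the largest $C_k$-unknotting number of a $C_k$-trivial knot with at most $c$ crossings has order exactly $c^k$. In Section 4 we prove the following.

**Theorem 1.3.** *For each $k$ and $l$ there is a polynomial $p$ such that $d_k(L,L')\le p(c)$ for all $C_k$-equivalent $l$-component links $L$ and $L'$ with at most $c$ crossings.*

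## 2. Localization of a Chord

In this section $X$ is an $l$-string link. For each link model we fix a diagram of $\beta$ in a disk, with $\alpha$ on the boundary circle. A *drawing* of a chord on $X$ is a regular diagram of $X$ together with the chord, such that:

1. $B$ lies over a small disk $\Delta$, shows the fixed diagram, and is crossed by nothing;
2. each band is a thin strip that lies flat along its core, except for some half twists.

Half twists slide freely along a band, and we keep them next to the root. The *size* of a drawing is the number of crossings in the diagram formed by $X$ and the cores, plus the number of half twists. Self-crossings of $X$ are included. Every chord has a drawing after an isotopy.

For $s\ge1$, we call $(X',X)$ a *$(d,s)$-step* if $X'$ is the band sum of $X$ with a chord of degree $d$ that has a drawing of size at most $s$.

**Lemma 2.1.** *In a drawing of size at most $s$ of a chord of degree $d$, change one crossing that involves a core. Then the old and the new band sum are joined by at most two $(d+1,O(s))$-steps, each of which may be taken in either direction.*

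*Proof.* Let $x$ be the crossing. Choose a band through $x$, and let $b$ be its part from the foot up to and including its first passage through $x$. The other strand at $x$ is an arc of $X$ or a piece of a band. So it carries one or two arcs of the band sum, and these are not part of $b$. We pass them through $b$ one at a time. At each stage, every arc that crosses $b$ crosses both sides of $b$ in the same way.

Let $\gamma$ be the arc to be passed. Slide the short piece of $\gamma$ that crosses $b$ along $b$ to the foot, keeping it just above or just below $b$. This piece, the *tip*, leaves behind two tails, one on each side of $b$, which cross the other strands as $b$ does.

This isotopy can be made both before and after $\gamma$ is passed through $b$. The two resulting diagrams differ only at the tip, which runs over the band in one and under it in the other. Each crossing of the drawing has become a crossing of two bundles of at most four strands. Hence both diagrams have $O(s)$ crossings.

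Let $\Delta^+$ be a slightly larger disk than $\Delta$ that contains the tip. The two diagrams agree outside $\Delta^+$. Inside it they show a pair of tangle diagrams that depends only on the link model and on the chosen foot, so there are finitely many such pairs. By (C2) and (C1), each tangle of a pair is a band sum of the other with a chord of degree $d+1$ over $\Delta^+$. Choose, once and for all, a drawing in $\Delta^+$ of each of these chords. Inserting it in the whole diagram gives a drawing of size $O(s)$. $\square$

**Lemma 2.2.** *For each $d$ there is a finite set $\mathcal J_d$ of $l$-string links with the following property. If $(X',X)$ is a $(d,s)$-step, then there are $J\in\mathcal J_d$ and a sequence*
$$X'=X_0,\ X_1,\ \dots,\ X_m=XJ,\qquad m=O(s),$$
*in which every $(X_i,X_{i+1})$ is a $(d+1,O(s))$-step.*

*Proof.* We modify the drawing by isotopies and by $O(s)$ changes of crossings that involve a core, keeping its size $O(s)$ throughout. By Lemma 2.1, it suffices to reach in this way a drawing whose band sum is $XJ$, with $J$ from a fixed finite set. Let $R$ be a thin horizontal strip at the top of the diagram, in which the strands of $X$ are vertical.

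(i) *Move the roots into $R$.* Slide each root along its strand towards the top endpoint, preserving the order of the roots on that strand. Each band is prolonged by a flat strip that runs alongside the strand and crosses the other strands as that strand does. Every arc of $X$ is now accompanied by at most $d+1$ cores, so the size is $O(s)$.

(ii) *Move $\Delta$ into $R$.* Pull the ball along the flat part of band $0$ until it is next to the root of that band. The other $d$ bands trail behind it in parallel, along the former track of band $0$. The size is again multiplied by at most a constant.

Now $\Delta$, band $0$, all roots and all half twists lie in $R$. Apart from the numbers of half twists, there are only finitely many possibilities for the picture in $R$. Below $R$ we see a diagram of $X$ and $d$ cores, each with both ends on the lower edge of $R$.

(iii) *Lift the cores.* Change crossings below $R$ so that every core passes over $X$, the $i$-th core passes over the $j$-th for $i<j$, and each core is descending. This takes $O(s)$ crossing changes. No crossing of $X$ with itself is changed.

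(iv) *Retract the cores.* The cores now lie in separate layers above $X$, and each is a trivial arc in its layer. Isotope each one within its layer, fixing its ends, to a semicircular arc in a thin strip $R'$ just below $R$, where $X$ is still vertical. When its band is made flat again, the number of half twists changes by at most twice the number of former self-crossings of the core, plus a constant. So there are $O(s)$ half twists in all.

(v) *Remove the twists.* Two half twists can be traded for a curl in the core. Changing the crossing of the curl and trading it back changes the signed number of half twists by four. After $O(s)$ such changes, every band has at most three half twists.

The whole chord now lies in $R\cup R'$, and the picture there is one of finitely many. The string link $X$ is unchanged below these strips. Hence the band sum is $XJ$, where $J$ is the band sum of $\mathbf 1$ with the chord in that picture. $\square$

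Put $\mathcal J=\mathcal J_1\cup\dots\cup\mathcal J_{k-1}$. A *word of length $N$* is a product of $N$ members of $\mathcal J$.

**Proposition 2.3.** *If $X$ has a diagram with at most $c$ crossings, $c\ge1$, then there is a word $W$ of length $O(c^{k-1})$ with $d_k(X,W)=O(c^k)$.*

*Proof.* We first prove the following claim by downward induction on $d$, where $1\le d\le k$.

> If $(Y',Y)$ is a $(d,s)$-step, then $d_k(Y',YW)=O(s^{k-d})$ for some word $W$. The word is empty if $d=k$, and has length $O(s^{k-1-d})$ if $d<k$.

For $d=k$ this is (C1). Let $d<k$, and take the sequence $Y'=Y_0,\dots,Y_m=YJ$ of Lemma 2.2. The induction hypothesis gives words $W_i$ with
$$d_k(Y_i,\,Y_{i+1}W_i)=O(s^{k-d-1}).$$
Put $W=JW_{m-1}\cdots W_1W_0$. By (1) and the triangle inequality,
$$d_k(Y',YW)\le\sum_{i=0}^{m-1}d_k(Y_i,\,Y_{i+1}W_i)=O(s^{k-d}).$$
Note that the hypothesis is applied to $Y_i$ and $Y_{i+1}$ alone. The words already produced sit on top and do not enlarge the drawings. The length of $W$ is $1$ if $d=k-1$, and is $1+O(s)\cdot O(s^{k-2-d})$ otherwise. This proves the claim.

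At most $c$ crossing changes make the diagram of $X$ descending, and hence turn $X$ into $\mathbf 1$. By (C1), each of them is a $(1,O(c))$-step. Apply the claim to each step and multiply the resulting words as above. $\square$

*Remark.* With $k+1$ in place of $k$, the proposition shows that a knot with $c$ crossings is $C_{k+1}$-equivalent to a connected sum of $O(c^k)$ knots from a fixed finite set. For additive invariants this recovers the bound of [2].

## 3. $C_k$-Distance of Knots

Let $l=1$ and $\mathcal J=\{J_1,\dots,J_r\}$. For $x\in\mathbb N^r$, where $\mathbb N$ includes $0$, let $J^x$ be the connected sum of $x_i$ copies of each $J_i$. Put $|x|=\sum x_i$.

**Lemma 3.1.** *If $J^x$ and $J^y$ are $C_k$-equivalent, then $d_k(J^x,J^y)=O(|x|+|y|)$.*

*Proof.* Let $Q\subset\mathbb N^r\times\mathbb N^r$ be the set of pairs $(x,y)$ for which $J^x$ and $J^y$ are $C_k$-equivalent. Since $\mathcal K_k$ is a group, $Q$ is the intersection of $\mathbb N^{2r}$ with a subgroup of $\mathbb Z^{2r}$.

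By Dickson's lemma, $Q$ has finitely many nonzero elements that are minimal in the componentwise order. Subtracting such an element from a larger element of $Q$ leaves an element of $Q$. So every $(x,y)\in Q$ is a sum of at most $|x|+|y|$ minimal elements.

The function $(x,y)\mapsto d_k(J^x,J^y)$ is finite on $Q$. It is subadditive, by (1) and the commutativity of the connected sum. The lemma follows. $\square$

*Proof of Theorem 1.1.* We may assume $c\ge1$. By (V2), $K$ and $K'$ are $C_k$-equivalent. Proposition 2.3 gives $x$ and $y$ with $|x|,|y|=O(c^{k-1})$ and
$$d_k(K,J^x)=O(c^k),\qquad d_k(K',J^y)=O(c^k).$$
Then $J^x$ and $J^y$ are $C_k$-equivalent, and Lemma 3.1 gives $d_k(J^x,J^y)=O(c^{k-1})$. The triangle inequality completes the proof. $\square$

*Remark.* Let $M$ be any set of local moves on knots such that each $C_k$-move can be carried out, inside its ball, by finitely many moves from $M$. Then the $M$-distance is at most a constant times $d_k$, and the $M$-equivalence classes form a quotient group of $\mathcal K_k$. The same proof shows that $M$-equivalent knots with at most $c$ crossings are related by $O(c^k)$ moves from $M$, with a constant depending on $M$.

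We turn to the lower bound. Let $V_K$ be the Jones polynomial, and let $v_k(K)$ be the coefficient of $h^k$ in $\log V_K(e^h)$. This is a rational Vassiliev invariant of order $\le k$, and it is additive under connected sum.

**Lemma 3.2.** *There is a constant $b_k>0$ such that $|v_k(K)-v_k(K')|\le b_k\,d_k(K,K')$.*

*Proof.* Suppose that $K'$ is obtained from $K$ by one $C_k$-move. By (C1) and Lemma 2.2, $K'$ is $C_{k+1}$-equivalent to $K\#J$ for some $J\in\mathcal J_k$. By (V2), $v_k(K')-v_k(K)=v_k(J)$, and $\mathcal J_k$ is finite. $\square$

**Lemma 3.3.** *There is a $C_k$-trivial knot $K$ with $v_k(K)\ne0$.*

*Proof.* Let $T_m$ be the $(2,2m+1)$-torus knot. Then
$$V_{T_m}(t)=t^m\,\frac{1+t+t^2-t^{2m+2}}{1+t}.$$
Put $t=e^h$ and $u=2mh$. Then $\log V_{T_m}$ is a power series in $h$ and $u$, and its value at $h=0$ is
$$\frac u2+\log\frac{3-e^u}{2}=\frac u2-\sum_{j\ge1}\frac1j\Bigl(\frac{e^u-1}{2}\Bigr)^{j}.$$
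The coefficient of $u^k$ is negative for $k\ge2$. Hence $v_k(T_m)$ is a polynomial in $m$ of degree exactly $k$.

Let $K_+$ be the connected sum of $\binom ki$ copies of $T_i$ for each even $i\le k$. Define $K_-$ in the same way from the odd $i$. Then $v_k(K_+)-v_k(K_-)$ is, up to sign, the $k$-th difference of that polynomial, so it is nonzero.

On the other hand, $\sum_i(-1)^i\binom ki T_i$ is, up to sign, the resolution of a singular knot with $k$ double points. So $[K_+]=[K_-]$ in $\mathcal K_k$ by (V2). Take for $K$ the connected sum of $K_+$ with an inverse of $K_-$ in $\mathcal K_{k+1}$. $\square$

*Proof of Theorem 1.2.* Let $P$ be the direct limit of the pure braid groups, $\gamma_jP$ its lower central series, and $I$ the augmentation ideal of $\mathbb ZP$. Let $S$ be the short-circuit closure [11], which assigns a knot to each element of $P$. We use two facts [15], [4].

- Two knots have the same Vassiliev invariants of order $\le k-1$ if and only if they are $S(x)$ and $S(gx)$ for some $x\in P$ and $g\in\gamma_kP$.
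- An invariant of order $\le k$ vanishes on $S(I^{k+1})$.

Write $O=S(x)$ and $K=S(g_0x)$, where $K$ is the knot of Lemma 3.3 and $g_0\in\gamma_kP$. Put $\lambda(g)=v_k(S(gx))$. Since $g-1\in I^j$ for $g\in\gamma_jP$, the second fact shows that $\lambda$ induces a homomorphism $\gamma_kP/\gamma_{k+1}P\to\mathbb Q$. It is nonzero because $\lambda(g_0)\neq0$. So it takes a value $\lambda_0\ne0$ on some left-normed commutator $[y_1,\dots,y_k]$ with $y_i\in P$.

Put $g_n=[y_1^n,\dots,y_k^n]$ and $K_n=S(g_nx)$. Then $K_n$ is $C_k$-trivial and has $O(n)$ crossings. Since
$$g_n\equiv[y_1,\dots,y_k]^{\,n^k}\pmod{\gamma_{k+1}P},$$
we have $v_k(K_n)=\lambda_0n^k$. By Lemma 3.2, $d_k(K_n,O)\ge|\lambda_0|\,n^k/b_k$. $\square$

## 4. $C_k$-Distance of Links

For $l\ge2$ the product is not commutative, and we replace Lemma 3.1 by an isoperimetric inequality.

**Proposition 4.1.** *If $X$ and $X'$ are $C_k$-equivalent $l$-string links with at most $c$ crossings, then $d_k(X,X')=O(c^{k(k-1)})$.*

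*Proof.* By Proposition 2.3, the set $\mathcal J$ generates the group $G$ of (V1). Fix a finite presentation of $G$ on $\mathcal J$, and a string link representing the inverse of each generator. Each relator, and each product of a generator with its inverse, is then a $C_k$-trivial string link. There are finitely many of these. By (1), inserting or deleting one of them in a word costs a bounded number of $C_k$-moves.

By Proposition 2.3, $X$ and $X'$ are within distance $O(c^k)$ of words of length $N=O(c^{k-1})$, and these words are equal in $G$. The class of $G$ is at most $k-1$. So by [5], one word is turned into the other by $O(N^k)$ such insertions and deletions. $\square$

Different elements of $G$ may have $C_k$-equivalent closures. We recall the action of N. Habegger and X.-S. Lin [7] that describes when this happens.

Draw $\mathrm{cl}(XY)$ as a row, with $X$ on the left and $Y$ on the right, joined by $2l$ horizontal strands. Insert a $2l$-string link $\Sigma$ into these strands. Regarded together with $X$, it gives an $l$-string link $\Sigma\cdot X$. Regarded together with $Y$, it gives an $l$-string link $Y\cdot\Sigma$. Thus
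$$\mathrm{cl}\bigl((\Sigma\cdot X)\,Y\bigr)=\mathrm{cl}\bigl(X\,(Y\cdot\Sigma)\bigr).\tag{2}$$

Let $\widetilde G$ be the group (V1) for $2l$-string links, with its product ordered so that $\Sigma\cdot X$ defines a left action on the set $G$. Then $Y\cdot\Sigma$ defines a right action. Let $H$ be the subgroup of all $\Sigma\in\widetilde G$ with $\mathbf 1\cdot\Sigma=\mathbf 1$ in $G$. We use the following structure theorem [7], [8].

**(V3)** The links $\mathrm{cl}(X)$ and $\mathrm{cl}(X')$ are $C_k$-equivalent if and only if $\Sigma\cdot X'=X$ in $G$ for some $\Sigma\in H$.

Multiplying $X$ on the right by $g\in G_j$ is the action of an element $\tilde g\in\widetilde G_j$, namely $g$ placed on the upper $l$ horizontal strands. Since $\tilde g$ is central modulo $\widetilde G_{j+1}$, we have
$$\Sigma\cdot(Xg)\equiv(\Sigma\cdot X)\,g\pmod{G_{j+1}}\qquad(g\in G_j).\tag{3}$$

As a subgroup of a finitely generated nilpotent group, $H$ is finitely generated. Fix string links representing its generators and their inverses. We call an element of $H$ *short* if its word length is bounded by a polynomial in $c$ that depends only on $k$ and $l$. A short element is represented by a string link with polynomially many crossings.

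**Lemma 4.2.** *If $X$ and $X'$ have at most $c$ crossings and their closures are $C_k$-equivalent, then the element $\Sigma$ in (V3) can be chosen short.*

*Proof.* Let $H_j$ be the stabilizer in $H$ of the class of $X$ in $G/G_j$. We prove the following two statements by induction on $j\le k$.

(a) $H_j$ is generated by a bounded number of short elements.

(b) There is a short $\Sigma_j\in H$ with $\Sigma_j\cdot X'\equiv X\pmod{G_j}$.

Both are clear for $j=1$, and (b) for $j=k$ is the lemma. Assume them for some $j<k$. Put $A=G_j/G_{j+1}$. This is a finitely generated abelian group independent of $X$ and $X'$, and we write it additively. By (3), the map
$$\tau:H_j\to A,\qquad \tau(\Sigma)=X^{-1}(\Sigma\cdot X),$$
is a homomorphism. Its kernel is $H_{j+1}$.

Write $\Sigma_j\cdot X'=Xg$ with $g\in G_j$. By (V3) there is $\Sigma_*\in H$ with $\Sigma_*\cdot X'=X$. Then $\Sigma_j\Sigma_*^{-1}$ sends $X$ to $Xg$. So the class $\bar g\in A$ lies in the image of $\tau$.

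Let $h_1,\dots,h_q$ be the generators in (a). The string links $X$, $h_i\cdot X$ and $\Sigma_j\cdot X'$ have polynomially many crossings. By Proposition 2.3 they have polynomial word length in $G$. Subgroups of a finitely generated nilpotent group are at most polynomially distorted [13]. Hence $\tau(h_i)$ and $\bar g$ have polynomially bounded coordinates in a fixed presentation of $A$.

Now consider the equations
$$\sum_i n_i\,\tau(h_i)=-\bar g\qquad\text{and}\qquad\sum_i m_i\,\tau(h_i)=0 .$$
They are linear systems over $\mathbb Z$ of bounded dimensions with polynomially bounded entries, and the first is solvable. So the first has a polynomially bounded solution $(n_i)$, and the solution lattice of the second has a polynomially bounded basis [14, Chapter 5].

The element $\Sigma_{j+1}=h_1^{n_1}\cdots h_q^{n_q}\,\Sigma_j$ is short, and by (3) it satisfies (b) for $j+1$.

The kernel $H_{j+1}$ is generated by the commutator subgroup of $H_j$ and the elements $h_1^{m_1}\cdots h_q^{m_q}$, where $(m_i)$ runs through that basis. Since $H_j$ has class at most $k-1$, its commutator subgroup is generated by the left-normed commutators in the $h_i$ of weights $2,\dots,k-1$. All these elements are short, and their number is bounded. This proves (a) for $j+1$. $\square$

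*Proof of Theorem 1.3.* We may assume $c\ge1$. In a diagram of $L$, pull a short arc of each component over the rest of the diagram to a common region, crossing each edge of the diagram a bounded number of times. This gives $L=\mathrm{cl}(X)$ with $c(X)=O(c)$. In the same way $L'=\mathrm{cl}(X')$ with $c(X')=O(c)$.

By Lemma 4.2 there is a $2l$-string link $\Sigma$ with polynomially many crossings such that $\Sigma\cdot X'$ is $C_k$-equivalent to $X$ and $\mathbf 1\cdot\Sigma$ is $C_k$-trivial. By (2), $\mathrm{cl}(\Sigma\cdot X')=\mathrm{cl}(X'(\mathbf 1\cdot\Sigma))$. Hence (1) gives
$$d_k(L,L')\le d_k(X,\ \Sigma\cdot X')+d_k(\mathbf 1\cdot\Sigma,\ \mathbf 1).$$
Both terms are polynomially bounded by Proposition 4.1. $\square$
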